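\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{On isomorphic ultrapowers of small structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\KT}{\operatorname{KT}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
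\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\cofN}{\operatorname{cof}(\mathcal{N})}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\keywords{ultrapower, reduced power, Keisler's isomorphism theorem, slalom}
\subjclass[2020]{03C20, 03E17, 03E35}

\begin{abstract}
We determine the set-theoretic content of Keisler's isomorphism theorem for structures of size $\aleph_0$ and $\aleph_1$. Any two elementarily equivalent countable structures have isomorphic ultrapowers over $\omega$ if and only if some ultrafilter on $\omega$ has a scale of slaloms of a common width. For size $\aleph_1$ the scale must have length $\omega_1$. As an application the countable statement implies $\nonM \leq \covM$, while $\cofN = \aleph_1$ gives the theorem at $\aleph_1$ for every nonprincipal ultrafilter. This answers three questions of Goto.
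\end{abstract}

\maketitle

\section{Introduction}

Structures which satisfy the same sentences can be far from isomorphic, but the difference disappears on passing to suitable ultrapowers. Keisler proved this from the generalized continuum hypothesis \cite{Ke1} and Shelah proved it in ZFC \cite{Sh1}. For countable structures Shelah's ultrafilter lives on a set of size $\mathfrak{c} = 2^{\aleph_0}$. We are concerned with the problem of when a countable index set is enough.

For an infinite cardinal $\mu$ write $\KT(\mu)$, as in \cite{Go}, for the following statement:

\begin{quote}
If $\A \equiv \B$ are structures of size at most $\mu$ in a countable language, then $\A^{\omega}/\U \simeq \B^{\omega}/\U$ for some ultrafilter $\U$ on $\omega$.
\end{quote}

\noindent Two classical examples show what helps and what stands in the way.

\begin{example}\label{underCH}
Assume CH. A nonprincipal ultrapower over $\omega$ of an infinite structure of size at most $\mathfrak{c}$ is then saturated and of size $\aleph_1$, so $\KT(\mathfrak{c})$ holds \cite{Ke2}. The isomorphism is built in $\omega_1$ steps, one element at a time.
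\end{example}

\begin{example}\label{orders}
Let $\A = (\mathbb{Q}, <)$ and let $\B$ be $\omega_1 \times \mathbb{Q}$ ordered lexicographically. Every sequence in $\B$ is bounded, so $\B^{\omega}/\U$ has cofinality $\omega_1$. For nonprincipal $\U$ the cofinality of $\A^{\omega}/\U$ is that of $\omega^{\omega}/\U$, which is at least $\mathfrak{b}$. Hence $\KT(\aleph_1)$ implies $\mathfrak{b} = \aleph_1$ (see \cite{Go}).
\end{example}

Golshani and Shelah showed that $\KT(\mathfrak{c})$ is equivalent to CH \cite{GS1}. For smaller structures the picture has been incomplete. Shelah showed that $\KT(\aleph_0)$ can fail \cite{Sh2}, and Goto showed that it implies $\operatorname{cov}(\mathcal{N}) \leq \mathfrak{d}$ \cite{Go}. Here and below $\mathcal{M}$ and $\mathcal{N}$ are the meager and null ideals. In the other direction, Golshani and Shelah obtained $\KT(\aleph_1)$ from $\covM = \mathfrak{c}$ together with $\cf(\mathfrak{c}) = \aleph_1$. They also forced a model of $\neg$CH in which, under a mild side condition, elementarily equivalent ultraproducts of structures of size at most $\aleph_1$ are isomorphic for every nonprincipal ultrafilter on $\omega$ \cite{GS1, GS2}. Goto asked whether $\KT(\aleph_1)$ implies $\nonM = \aleph_1$, whether $\KT(\aleph_0)$ implies $\nonM \leq \covM$, and whether $\KT(\aleph_0)$ holds in the Sacks model \cite{Go}. We give exact combinatorial equivalents of both statements, and all three answers turn out to be positive.

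Two definitions are needed. For $g \in \omega^{\omega}$, a \emph{$g$-slalom} is a function $S$ on $\omega$ with $S(n) \subseteq \omega$ and $|S(n)| \leq g(n)$ for all $n$. Let $\F$ be a \emph{free} filter on $\omega$, that is, a proper filter containing the cofinite sets. A \emph{slalom scale} for $\F$ is a sequence $(S_{\alpha})_{\alpha < \kappa}$ of $g$-slaloms, for a single $g$ and an infinite regular $\kappa$, such that every $x \in \omega^{\omega}$ satisfies
\[
\{n : x(n) \in S_{\alpha}(n)\} \in \F \quad \text{for all sufficiently large } \alpha < \kappa .
\]
The function $g$ may be as large as we like, but it may not depend on $\alpha$.

\begin{maintheorem}
The following hold in ZFC.
\begin{enumerate}
\item $\KT(\aleph_0)$ holds if and only if some nonprincipal ultrafilter on $\omega$ has a slalom scale.

\item Let $\F$ be a free filter on $\omega$. Then $\A^{\omega}/\F \simeq \B^{\omega}/\F$ for all $\A \equiv \B$ of size at most $\aleph_1$ in a countable language if and only if $\F$ has a slalom scale of length $\omega_1$. For the cofinite filter this is equivalent to $\cofN = \aleph_1$.

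\item $\KT(\aleph_1)$ holds if and only if some nonprincipal ultrafilter on $\omega$ has a slalom scale of length $\omega_1$.
\end{enumerate}
Moreover, whenever $\KT(\aleph_0)$ or $\KT(\aleph_1)$ holds, a single ultrafilter witnesses it for all pairs of structures at once.
\end{maintheorem}

Slalom scales are easy to compare with the usual cardinal characteristics. Below, $\mathfrak{g}$ is the groupwise density number.

\begin{corollary}\label{invariants}
We have
\begin{align*}
\covM = \cofN &\ \Longrightarrow\ \KT(\aleph_0)\ \Longrightarrow\ \max(\nonM, \mathfrak{g}) \leq \covM, \\
\cofN = \aleph_1 &\ \Longrightarrow\ \KT(\aleph_1)\ \Longrightarrow\ \nonM = \aleph_1 .
\end{align*}
If $\cofN = \aleph_1$ then every nonprincipal ultrafilter on $\omega$ witnesses $\KT(\aleph_1)$. If $\mathfrak{c} \leq \aleph_2$ then $\KT(\aleph_0)$ holds if and only if either $\KT(\aleph_1)$ holds or $\covM = \aleph_2$.
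\end{corollary}

This decides $\KT(\aleph_0)$ in the familiar models, whose characteristics are computed in \cite[Section 11]{Bl}. It holds in the Sacks model, where $\cofN = \aleph_1$, and in the Cohen and Hechler models, where $\covM = \mathfrak{c}$. It fails in the random, Laver and Mathias models, where $\covM < \nonM$. It also fails in the Miller model, where $\nonM = \covM < \mathfrak{g}$.

Our starting point is the method by which Corson and Shelah \cite{CS}, adapting work of Shelah and Stepr\=ans \cite{SS}, build endomorphisms of a reduced power at an inaccessible cardinal. They cover a product by a short list of slaloms and treat one whole slalom at each step. A coherent system of small sets $Z_{\eta, \zeta}$ prescribes which earlier steps must be respected at each coordinate. We take the coordinatewise approximations to be positions in Ehrenfeucht--Fra\"iss\'e games. Coherent finite sets were used to play long games of this kind on reduced products by Kennedy and Shelah \cite{KS}, who concluded isomorphism from an instance of GCH. Playing a slalom at each move is what removes the cardinal arithmetic of Example \ref{underCH}.

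No such system of finite sets exists beyond $\omega_1$, so part (1) needs a further idea. We use the scale a second time, now to list finitely many candidates for the preceding position of the game. An independent family of functions, a device also used in \cite{Sh1}, then picks among the candidates.

Section \ref{prelim} collects the preliminaries. The two constructions are in Sections \ref{first} and \ref{second}, and the converse implications are in Section \ref{converse}.

\section{Some preliminaries}\label{prelim}

Our references are \cite{CK} for model theory and \cite{BJ, Bl} for cardinal characteristics.

\begin{notation}
Throughout,
\begin{itemize}
\item $\C$ is the cofinite filter on $\omega$;
\item a statement holds for \emph{$\F$-almost all} $i$ if the set where it holds lies in $\F$;
\item $x \in_{\F} S$, read ``$S$ captures $x$ modulo $\F$'', means that $x(n) \in S(n)$ for $\F$-almost all $n$;
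\item $\dagger(\F, \kappa)$ says that $\F$ has a slalom scale of length $\kappa$; and
\item $[a]$ is the class of $a$ in a reduced product.
\end{itemize}
These notions are also used with another countably infinite index set in place of $\omega$. Structures are nonempty.
\end{notation}

\begin{lemma}\label{covertoscale}
Let $\F$ be free. Suppose $(T_{\xi})_{\xi < \omega_1}$ are $g$-slaloms and every $x \in \omega^{\omega}$ is captured modulo $\F$ by one of them. Then $\dagger(\F, \omega_1)$ holds.
\end{lemma}

\begin{proof}
For $\alpha < \omega_1$ list $\alpha + 1$ as $\{\xi_k : k < \omega\}$, allowing repetitions, and put $S_{\alpha}(n) = \bigcup_{k \leq n} T_{\xi_k}(n)$. Then $|S_{\alpha}(n)| \leq (n+1)g(n)$. If $\xi \leq \alpha$ then $T_{\xi}(n) \subseteq S_{\alpha}(n)$ for all but finitely many $n$.
\end{proof}

We use three characterizations due to Bartoszy\'nski; see \cite[Sections 2.3 and 2.4]{BJ} or \cite[Section 5]{Bl}. Say that $S$ captures $x$ \emph{infinitely often} if $x(n) \in S(n)$ for infinitely many $n$.

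\begin{fact}\label{bart}
Let $\id(n) = n$.
\begin{enumerate}[(a)]
\item $\cofN$ is the least size of a family of $\id$-slaloms such that every $x \in \omega^{\omega}$ is captured modulo $\C$ by a member of the family.
\item $\nonM$ is the least size of a family of $\id$-slaloms such that every $x \in \omega^{\omega}$ is captured infinitely often by a member of the family.
\item $\covM$ is the least size of a set $X \subseteq \omega^{\omega}$ such that no single $\id$-slalom captures every member of $X$ infinitely often.
\end{enumerate}
\end{fact}

The width $\id$ plays no special role, by a standard coding.

\begin{lemma}\label{width}
Let $g, h \in \omega^{\omega}$ with $h(k) \rightarrow \infty$. There are a map $x \mapsto x^*$ on $\omega^{\omega}$ and a map $S \mapsto S^*$ from $g$-slaloms to $h$-slaloms with the following property. If $S$ captures $x^*$ infinitely often, or modulo $\C$, then $S^*$ captures $x$ in the same sense.
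\end{lemma}

\begin{proof}
Choose $m_0 < m_1 < \cdots$ with $h(k) \geq g(n)$ for all $k \geq m_n$, and let $K_n = [m_n, m_{n+1})$. Fix bijections $b_n : \omega \rightarrow \omega^{K_n}$ and put $x^*(n) = b_n^{-1}(x \upharpoonright K_n)$. Let $S^*(k) = \{b_n(l)(k) : l \in S(n)\}$ for $k \in K_n$, and $S^*(k) = \emptyset$ for $k < m_0$. Then $S^*$ is an $h$-slalom, and $x^*(n) \in S(n)$ implies $x(k) \in S^*(k)$ for all $k \in K_n$.
\end{proof}

\begin{lemma}\label{cofN}
We have $\dagger(\C, \omega_1)$ if and only if $\cofN = \aleph_1$. In that case $\dagger(\F, \omega_1)$ holds for every free $\F$. Furthermore, for each $h \rightarrow \infty$ there are then $\aleph_1$ many $h$-slaloms such that every $x$ is captured modulo $\C$ by one of them.
\end{lemma}

\begin{proof}
If $(S_{\alpha})_{\alpha < \omega_1}$ is a scale for $\C$, then the slaloms $S_{\alpha}^*$ from Lemma \ref{width} give the last assertion. Taking $h = \id$ we get $\cofN = \aleph_1$ by Fact \ref{bart}(a). The converse follows from Fact \ref{bart}(a) and Lemma \ref{covertoscale}. A scale for $\C$ is a scale for every free filter.
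\end{proof}

\begin{lemma}\label{length}
If $\U$ is a nonprincipal ultrafilter and $\dagger(\U, \kappa)$ holds, then
\[
\nonM \leq \kappa \leq \covM \quad \text{and} \quad \kappa = \cf(\omega^{\omega}/\U).
\]
In particular $\aleph_1 \leq \kappa \leq \mathfrak{c}$.
\end{lemma}

\begin{proof}
Let $(S_{\alpha})_{\alpha < \kappa}$ be the scale and apply Lemma \ref{width} with $h = \id$. Capturing modulo $\U$ implies capturing infinitely often. So every $x$ is captured infinitely often by some $S_{\alpha}^*$, and $\nonM \leq \kappa$ by Fact \ref{bart}(b).

Let $X \subseteq \omega^{\omega}$ have size less than $\kappa$. By regularity there is one $\alpha$ with $x^* \in_{\U} S_{\alpha}$ for all $x \in X$. Then $S_{\alpha}^*$ captures every member of $X$ infinitely often, so $\kappa \leq \covM$ by Fact \ref{bart}(c).

Finally let $u_{\alpha}(n) = 1 + \max(S_{\alpha}(n) \cup \{0\})$. Each $x$ has $[x] < [u_{\alpha}]$ for all large $\alpha$. Thus the $[u_{\alpha}]$ are cofinal in $\omega^{\omega}/\U$, and no set of size less than $\kappa$ is cofinal.
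\end{proof}

The next proof builds an ultrafilter from Cohen reals in the manner of Canjar \cite{Ca}.

\begin{lemma}\label{generic}
If $\covM = \cofN = \lambda$, then $\dagger(\U, \cf(\lambda))$ holds for some nonprincipal ultrafilter $\U$.
\end{lemma}

\begin{proof}
Let $(T_{\xi})_{\xi < \lambda}$ be as in Fact \ref{bart}(a). The space $\Omega = \prod_n [\omega]^{\leq n^2}$, with discrete factors, is homeomorphic to the Baire space. We choose $S_{\alpha} \in \Omega$ by recursion on $\alpha < \lambda$ so that all finite intersections of the sets
\[
D_{\xi, \alpha} = \{n : T_{\xi}(n) \subseteq S_{\alpha}(n)\} \qquad (\xi \leq \alpha)
\]
are infinite.

Consider stage $\alpha$. Let $D$ be $\omega$ or a finite intersection of sets from earlier stages, let $u \subseteq \alpha + 1$ be finite, and let $m < \omega$. The set of $S \in \Omega$ such that $\bigcup_{\xi \in u} T_{\xi}(n) \subseteq S(n)$ for some $n \in D \setminus m$ is open. It is dense because $D$ is infinite and the union has at most $n^2$ elements once $n \geq |u|$. There are fewer than $\covM$ triples $(D, u, m)$, so we may take $S_{\alpha}$ in all of these dense open sets.

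Let $\U$ be a nonprincipal ultrafilter containing every $D_{\xi, \alpha}$. If $x \in_{\C} T_{\xi}$ then $x \in_{\U} S_{\alpha}$ for all $\alpha \geq \xi$. A cofinal subsequence of length $\cf(\lambda)$ is the required scale.
\end{proof}

The following is the version at $\omega$ of the coherent sets in \cite[Section 2]{CS}; see also \cite{KS}. The proof is short, so we include it.

\begin{lemma}\label{theZ}
There are finite sets $Z_{\eta, n} \subseteq \eta$, for $\eta < \omega_1$ and $n < \omega$, such that
\begin{enumerate}
\item $|Z_{\eta, n}| \leq n$, and $n - |Z_{\eta, n}| \rightarrow \infty$ for each $\eta$;
\item if $\xi < \eta$ then $\xi \in Z_{\eta, n}$ for all but finitely many $n$; and
\item if $\xi \in Z_{\eta, n}$ then $Z_{\eta, n} \cap \xi = Z_{\xi, n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z_{0, n} = \emptyset$. Given $\eta > 0$, list $\eta$ as $\{\xi_k : k < \omega\}$, allowing repetitions, and let $\gamma_k = \max(\xi_0, \ldots, \xi_k)$. By (1) and (2) below $\eta$ there are $n_0 < n_1 < \cdots$ such that every $n \geq n_k$ satisfies
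\[
\{\xi_0, \ldots, \xi_k\} \subseteq Z_{\gamma_k, n} \cup \{\gamma_k\} \quad \text{and} \quad n - |Z_{\gamma_k, n}| \geq k + 1 .
\]
Let $Z_{\eta, n} = \emptyset$ for $n < n_0$, and let $Z_{\eta, n} = Z_{\gamma_k, n} \cup \{\gamma_k\}$ for $n_k \leq n < n_{k+1}$. The displayed conditions give (1) and (2). Condition (3) is immediate for $\xi = \gamma_k$, and for $\xi \in Z_{\gamma_k, n}$ it follows from (3) at $\gamma_k$.
\end{proof}

Replacing functions and constants by their graphs commutes with reduced products. It also affects neither elementary equivalence nor isomorphism. We may therefore assume that the language $L$ is relational, with equality. Write $L$ as the union of finite languages $L_0 \subseteq L_1 \subseteq \cdots$.

\begin{definition}
Let $\A$ and $\B$ be $L$-structures with universes $A$ and $B$. A finite set $p \subseteq A \times B$ is \emph{$(k, r)$-elementary} if
\[
\A \models \varphi(a_1, \ldots, a_m) \iff \B \models \varphi(b_1, \ldots, b_m)
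\]
whenever $m \geq 0$, the pairs $(a_1, b_1), \ldots, (a_m, b_m)$ lie in $p$, and $\varphi$ is an $L_k$-formula of quantifier rank at most $r$.
\end{definition}

Such a $p$ is a partial injection. If $\A \equiv \B$ then $\emptyset$ is $(k, r)$-elementary for all $k$ and $r$. We need the usual back-and-forth step.

\begin{lemma}\label{extend}
Suppose $q$ is $(k, r + 2w)$-elementary, and $X \subseteq A$ and $Y \subseteq B$ each have at most $w$ elements. Then there is a $(k, r)$-elementary $p \supseteq q$ with $X \subseteq \dom(p)$ and $Y \subseteq \ran(p)$.
\end{lemma}

\begin{proof}
By symmetry and induction it suffices to add one $a \in A$ to the domain at the cost of one unit of rank. So let $q$ be $(k, s + 1)$-elementary, sending the tuple $\bar{a}$ which lists its domain to $\bar{b}$. Up to equivalence there are finitely many $L_k$-formulas of rank at most $s$ in the variables $\bar{v}, v$. Let $\psi$ be the conjunction of those true of $\bar{a}, a$. The formula $\exists v\, \psi$ has rank at most $s + 1$, so $\B \models \psi(\bar{b}, b)$ for some $b$. Then $q \cup \{(a, b)\}$ is $(k, s)$-elementary.
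\end{proof}

Both constructions finish by an appeal to the next lemma.

\begin{lemma}\label{glue}
Let $\F$ be a free filter on $I$, and let $\A_i$ and $\B_i$ be $L$-structures for $i \in I$. Let $k : I \rightarrow \omega$ satisfy $\{i : k(i) \geq m\} \in \F$ for every $m$. Suppose we have finite sets $p_{\alpha}(i) \subseteq A_i \times B_i$, for $\alpha < \kappa$ and $i \in I$, such that
\begin{enumerate}[(a)]
\item for each $\alpha$, the set $p_{\alpha}(i)$ is $(k(i), 0)$-elementary for $\F$-almost all $i$;
\item if $\beta < \alpha$ then $p_{\beta}(i) \subseteq p_{\alpha}(i)$ for $\F$-almost all $i$; and
\item for each $a \in \prod_i A_i$ there is $\alpha$ with $a(i) \in \dom(p_{\alpha}(i))$ for $\F$-almost all $i$, and likewise for $\prod_i B_i$ and the ranges.
\end{enumerate}
Then $\prod_i \A_i/\F \simeq \prod_i \B_i/\F$.
\end{lemma}

\begin{proof}
Call $a \in \prod_i A_i$ and $b \in \prod_i B_i$ \emph{matched} if, for some $\alpha$, we have $(a(i), b(i)) \in p_{\alpha}(i)$ for $\F$-almost all $i$. By (b), finitely many matched pairs $(a_1, b_1), \ldots, (a_m, b_m)$ have a common witness $\alpha$. If $\varphi$ is atomic, then by (a) and the choice of $k$,
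\[
\A_i \models \varphi(a_1(i), \ldots, a_m(i)) \iff \B_i \models \varphi(b_1(i), \ldots, b_m(i))
\]
for $\F$-almost all $i$. So $\varphi$ holds of $[a_1], \ldots, [a_m]$ exactly when it holds of $[b_1], \ldots, [b_m]$. Taking $\varphi$ to be equality shows that $[a] \mapsto [b]$ is well defined and injective. It is total and surjective by (c), and it preserves all relations in both directions.
\end{proof}

\section{First construction}\label{first}

In this section the filter is given in advance and the scale has length $\omega_1$. It costs nothing to let the structures vary with the coordinate.

\begin{construction}\label{short}
Let $\F$ be a free filter on $\omega$, and let $\A_n$ and $\B_n$ be $L$-structures of size at most $\aleph_1$. Suppose $w, k \in \omega^{\omega}$, with $k(n) \rightarrow \infty$, satisfy the following.
\begin{enumerate}[(i)]
\item There is a family $\mathcal{S}$ of at most $\aleph_1$ many $w$-slaloms such that every $x \in \omega^{\omega}$ is captured modulo $\F$ by a member of $\mathcal{S}$.
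\item For some $n^*$ and all $n \geq n^*$, the empty map from $\A_n$ to $\B_n$ is $\big(k(n),\, 2w(n)(k(n) + 1)\big)$-elementary.
\end{enumerate}

We first move the slaloms into the structures. Fix surjections $e_n : \omega_1 \rightarrow A_n$, and surjections $f_{\delta} : \omega \rightarrow \delta$ for $0 < \delta < \omega_1$. Let $(X_{\eta})_{\eta < \omega_1}$ list the functions
\[
n \mapsto e_n\big[f_{\delta}[S(n)]\big] \qquad (0 < \delta < \omega_1,\ S \in \mathcal{S}).
\]
Each $X_{\eta}(n)$ is a subset of $A_n$ of size at most $w(n)$. Define $Y_{\eta}(n) \subseteq B_n$ in the same way.

Take the sets of Lemma \ref{theZ} and put
\[
r_{\eta}(n) = 2w(n)\big(k(n) - |Z_{\eta, k(n)}|\big) \geq 0 .
\]
For $n < n^*$ let $p_{\eta}(n) = \emptyset$. For $n \geq n^*$ we define a $(k(n), r_{\eta}(n))$-elementary map $p_{\eta}(n)$ by recursion on $\eta$. If $Z_{\eta, k(n)}$ is empty let $q = \emptyset$. Otherwise let $q = p_{\gamma}(n)$, where $\gamma = \max Z_{\eta, k(n)}$.

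In both cases $q$ is $(k(n), r_{\eta}(n) + 2w(n))$-elementary. In the first case this is (ii). In the second it holds because $Z_{\gamma, k(n)} = Z_{\eta, k(n)} \setminus \{\gamma\}$. Use Lemma \ref{extend} to choose a $(k(n), r_{\eta}(n))$-elementary $p_{\eta}(n) \supseteq q$ whose domain includes $X_{\eta}(n)$ and whose range includes $Y_{\eta}(n)$.
\end{construction}

\begin{lemma}\label{shortworks}
Under the hypotheses of Construction \ref{short} we have $\prod_n \A_n/\F \simeq \prod_n \B_n/\F$.
\end{lemma}

\begin{proof}
We check the conditions of Lemma \ref{glue}. Condition (a) holds at every $n \geq n^*$.

For (b), we show by induction on $\eta$ that $\xi \in Z_{\eta, k(n)}$ implies $p_{\xi}(n) \subseteq p_{\eta}(n)$. Let $\gamma = \max Z_{\eta, k(n)}$, so that $p_{\gamma}(n) \subseteq p_{\eta}(n)$. If $\xi \neq \gamma$ then $\xi \in Z_{\gamma, k(n)}$ by Lemma \ref{theZ}(3), and the induction hypothesis applies. Since $k(n) \rightarrow \infty$, Lemma \ref{theZ}(2) now gives (b).

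For (c), let $a \in \prod_n A_n$. There is a countable $\delta > 0$ with $a(n) \in e_n[\delta]$ for all $n$. Choose $x \in \omega^{\omega}$ with $a(n) = e_n(f_{\delta}(x(n)))$, and choose $S \in \mathcal{S}$ with $x \in_{\F} S$. If $X_{\eta}$ corresponds to $(\delta, S)$, then $a(n) \in X_{\eta}(n) \subseteq \dom(p_{\eta}(n))$ for $\F$-almost all $n$. The argument for $\prod_n B_n$ is the same.
\end{proof}

\begin{theorem}\label{firsttheorem}
Let $\F$ be a free filter on $\omega$. All structures below have size at most $\aleph_1$ and share a countable language.
\begin{enumerate}
\item If $\dagger(\F, \omega_1)$ holds and $\A \equiv \B$, then $\A^{\omega}/\F \simeq \B^{\omega}/\F$.
\item Suppose $\cofN = \aleph_1$, and each sentence has the same truth value in $\A_n$ and $\B_n$ for all but finitely many $n$. Then $\prod_n \A_n/\F \simeq \prod_n \B_n/\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
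For (1), apply Lemma \ref{shortworks} with $w$ the width of the scale and $k(n) = n$.

For (2), note that up to equivalence there are finitely many $L_m$-sentences of a given rank. So there are $n_0 < n_1 < \cdots$ such that the empty map from $\A_n$ to $\B_n$ is $(m, 2m(m+1))$-elementary for all $n \geq n_m$. Put $k(n) = w(n) = m$ for $n_m \leq n < n_{m+1}$, and $k(n) = w(n) = 0$ for $n < n_0$. Then (ii) holds with $n^* = n_0$, and (i) holds by Lemma \ref{cofN}.
\end{proof}

\begin{remark}
Let $R_p$ and $R_p'$ be the henselizations of $\mathbb{Z}_{(p)}$ and $\mathbb{F}_p[t]_{(t)}$. By the theorem of Ax and Kochen \cite{AK}, each sentence of ring theory has the same truth value in $R_p$ and $R_p'$ for all but finitely many primes $p$. These rings are countable, so $\cofN = \aleph_1$ implies
\[
\prod_p R_p \Big/ \bigoplus_p R_p \ \simeq\ \prod_p R_p' \Big/ \bigoplus_p R_p' .
\]
When CH fails, Theorem \ref{firsttheorem} does not apply to the completions $\mathbb{Z}_p$ and $\mathbb{F}_p[[t]]$.
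\end{remark}

\section{An isomorphism using independent guesses}\label{second}

We now allow a scale of any length. Uncountably many earlier stages cannot be distributed among countably many finite sets, so Lemma \ref{theZ} has no analogue here. Instead, each stage guesses the map it should extend from a finite list supplied by the scale. We enlarge the index set so that any finitely many guesses can be correct together.

\begin{construction}\label{long}
Let $\U$ be a nonprincipal ultrafilter on $\omega$ with a scale $(S_{\alpha})_{\alpha < \kappa}$ of $g$-slaloms. After enlarging $g$ and the slaloms we may assume $|S_{\alpha}(n)| = g(n) \geq 1$ for all $\alpha$ and $n$.

Let $L$ have countably infinitely many relation symbols of each arity. Let $\mathcal{T}$ be the set of all pairs $t = (\A_t, \B_t)$ of elementarily equivalent $L$-structures with universe $\omega$. Since $|\mathcal{T}| \leq \mathfrak{c}$, and $\kappa \leq \mathfrak{c}$ by Lemma \ref{length}, we can fix an injection $\tau : \mathcal{T} \times \kappa \rightarrow \{0, 1\}^{\omega}$.

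\medskip
\noindent \textbf{The index set.} Let $J_n$ be the finite set of all functions from $\{0, 1\}^n$ to $\{0, \ldots, g(n)\}$, and put
\[
I = \{(n, j) : n < \omega,\ j \in J_n\}, \qquad c_{t, \alpha}(n, j) = j\big(\tau(t, \alpha) \upharpoonright n\big).
\]
The value of $c_{t, \alpha}$ will be the guess made for $t$ at stage $\alpha$.

Let $E$ be the disjoint union of $\omega$ and the set of finite subsets of $\omega \times \omega$. For each $n$ the set of functions from $J_n$ to $E$ is countably infinite, and we identify it with $\omega$ by a fixed bijection. Thus
\[
S_{\alpha}(n) = \{s^1_{\alpha, n}, \ldots, s^{g(n)}_{\alpha, n}\}, \qquad s^l_{\alpha, n} : J_n \rightarrow E .
\]
For $y : I \rightarrow E$ let $y^{(n)} : J_n \rightarrow E$ be the function $j \mapsto y(n, j)$. The definition of a scale provides $\rho(y) < \kappa$ such that
\begin{equation}\label{captured}
\{n : y^{(n)} \in S_{\alpha}(n)\} \in \U \quad \text{whenever } \rho(y) \leq \alpha < \kappa .
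\end{equation}

\medskip
\noindent \textbf{The maps.} Fix $t \in \mathcal{T}$; ``elementary'' refers to $\A_t$ and $\B_t$. By recursion on $\alpha < \kappa$ we define a function $p_{t, \alpha} : I \rightarrow E$ whose values are finite subsets of $\omega \times \omega$. As $\kappa$ is regular, we can choose $\gamma = \gamma(t, \alpha) < \kappa$ with
\[
\gamma \geq \alpha \quad \text{and} \quad \gamma \geq \rho(p_{t, \beta}) \text{ for all } \beta < \alpha .
\]
Let $i = (n, j) \in I$. Define $X_{t, \alpha}(i)$ to be the set of natural numbers occurring among $s^1_{\gamma, n}(j), \ldots, s^{g(n)}_{\gamma, n}(j)$. It has at most $g(n)$ elements.

Let $l = c_{t, \alpha}(i)$. If $l \geq 1$ and $s^l_{\gamma, n}(j)$ is a finite subset of $\omega \times \omega$, let $q = s^l_{\gamma, n}(j)$. Otherwise let $q = \emptyset$.

If $q$ is not $(n, 2g(n))$-elementary, put $p_{t, \alpha}(i) = \emptyset$. If it is, let $m$ be the largest number in $\{1, \ldots, n + 1\}$ for which $q$ is $(n, 2g(n)m)$-elementary. Then use Lemma \ref{extend} to choose an $(n, 2g(n)(m - 1))$-elementary $p_{t, \alpha}(i) \supseteq q$ whose domain and range both include $X_{t, \alpha}(i)$.

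In every case $p_{t, \alpha}(n, j)$ is $(n, 0)$-elementary.
\end{construction}

For $D \in \U$ and finite $u \subseteq \mathcal{T} \times \kappa$, let $W(D, u)$ be the set of all $i = (n, j) \in I$ with $n \in D$ such that
\begin{enumerate}[(i)]
\item $X_{t, \alpha}(i) \subseteq \dom(p_{t, \alpha}(i)) \cap \ran(p_{t, \alpha}(i))$ for all $(t, \alpha) \in u$; and
\item $p_{t, \beta}(i) \subseteq p_{t, \alpha}(i)$ whenever $(t, \beta), (t, \alpha) \in u$ and $\beta < \alpha$.
\end{enumerate}

\begin{lemma}\label{nonempty}
Each set $W(D, u)$ is nonempty.
\end{lemma}

\begin{proof}
Choose $n \in D$ such that
\begin{itemize}
\item $n \geq |u|$;
\item the sequences $\tau(t, \alpha) \upharpoonright n$, for $(t, \alpha) \in u$, are pairwise distinct; and
\item $p_{t, \beta}^{(n)} \in S_{\gamma(t, \alpha)}(n)$ whenever $(t, \beta), (t, \alpha) \in u$ and $\beta < \alpha$.
\end{itemize}
The first two requirements hold for all large $n$. The third holds for $\U$-almost all $n$, by \eqref{captured} and the choice of $\gamma(t, \alpha)$.

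For $(t, \alpha) \in u$ we define the correct guess $l(t, \alpha)$. If there is no $\beta < \alpha$ with $(t, \beta) \in u$, let $l(t, \alpha) = 0$. Otherwise take the largest such $\beta$ and choose $l(t, \alpha) \geq 1$ with
\[
s^{l(t, \alpha)}_{\gamma(t, \alpha), n} = p_{t, \beta}^{(n)} .
\]
This is an equality of functions on all of $J_n$, so $l(t, \alpha)$ has been chosen without reference to a point of $J_n$. By the second requirement there is $j \in J_n$ with $c_{t, \alpha}(n, j) = l(t, \alpha)$ for all $(t, \alpha) \in u$. Put $i = (n, j)$.

Fix $t$, and let $\alpha_1 < \cdots < \alpha_d$ be the ordinals $\alpha$ with $(t, \alpha) \in u$. Note that $d \leq n$. We show by induction on $e \leq d$ that $p_{t, \alpha_e}(i)$ is $(n, 2g(n)(n + 1 - e))$-elementary, satisfies (i), and extends $p_{t, \alpha_{e-1}}(i)$ when $e > 1$.

By the choice of $j$, the set $q$ used in defining $p_{t, \alpha_e}(i)$ is $\emptyset$ if $e = 1$, and is $p_{t, \alpha_{e-1}}(i)$ if $e > 1$. In both cases $q$ is $(n, 2g(n)(n + 2 - e))$-elementary, and $1 \leq n + 2 - e \leq n + 1$. Hence the construction extends $q$, using some $m \geq n + 2 - e$. This gives all three assertions, and so $i \in W(D, u)$.
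\end{proof}

Since $W(D \cap D', u \cup u') \subseteq W(D, u) \cap W(D', u')$, there is an ultrafilter $\W$ on $I$ containing every $W(D, u)$. For each $D \in \U$ we have $\{(n, j) \in I : n \in D\} \in \W$. In particular $\W$ is nonprincipal.

\begin{lemma}\label{longworks}
For every $t \in \mathcal{T}$ we have $\A_t^I/\W \simeq \B_t^I/\W$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{glue} to $(p_{t, \alpha})_{\alpha < \kappa}$, with $k(n, j) = n$. Condition (a) holds at every point, and (b) follows from (ii).

For (c), let $x : I \rightarrow \omega$ and take $\alpha \geq \rho(x)$. Since $\gamma(t, \alpha) \geq \alpha$, the set $D = \{n : x^{(n)} \in S_{\gamma(t, \alpha)}(n)\}$ belongs to $\U$. For every $i \in W(D, \{(t, \alpha)\})$ we have $x(i) \in X_{t, \alpha}(i)$. By (i), $x(i)$ then lies in both the domain and the range of $p_{t, \alpha}(i)$.
\end{proof}

\begin{theorem}\label{secondtheorem}
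Suppose some nonprincipal ultrafilter on $\omega$ has a slalom scale. Then there is a nonprincipal ultrafilter $\W$ on $\omega$ such that $\A^{\omega}/\W \simeq \B^{\omega}/\W$ for all countable $\A \equiv \B$ in a countable language.
\end{theorem}

\begin{proof}
Transfer the ultrafilter above from $I$ to $\omega$ along a bijection. If $\A$ is finite then $\A \simeq \B$ already. Otherwise we may assume that both universes are $\omega$. We make the language relational, regard it as a part of $L$, and interpret the remaining symbols as empty relations. Now Lemma \ref{longworks} applies.
\end{proof}

\section{Recovering the scale}\label{converse}

Covering properties of ultraproducts were used to rule out isomorphisms in \cite{Sh2} and \cite{Go}. Here we choose structures whose powers come with a scale built in, by an elementary chain of the kind familiar from two-cardinal theorems.

\begin{construction}\label{test}
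Let $\M$ have as its universe the disjoint union of $\omega$ and $[\omega]^{<\omega}$, with three relations:
\begin{itemize}
\item $P(a)$ says that $a$ is a number;
\item $a \mathrel{\varepsilon} s$ says that the number $a$ belongs to the finite set $s$; and
\item $R(s, c)$ says that $s$ is a finite set, $c$ is a number, and $|s| \leq c$.
\end{itemize}
For $m \geq 1$ let $\theta_m(v)$ be the formula saying that any $m$ elements of $P$ are $\varepsilon$-members of some $s$ with $R(s, v)$. Every number $c \geq m$ satisfies $\theta_m$ in $\M$. By compactness there are a countable $\N_0 \equiv \M$ and an element $c$ of $\N_0$ satisfying every $\theta_m$.

Build a continuous elementary chain $(\N_{\delta})_{\delta \leq \omega_1}$, with $\N_{\delta}$ countable for $\delta < \omega_1$, as follows. The formulas $R(s, c)$ and $a \mathrel{\varepsilon} s$, for $a \in P^{\N_{\delta}}$, are finitely satisfiable in $\N_{\delta}$ by the choice of $c$. Let $\N_{\delta + 1}$ contain an element $s_{\delta}$ satisfying all of them.
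\end{construction}

Both $\N_{\omega}$ and $\N_{\omega_1}$ are elementarily equivalent to $\M$. The first is countable and the second has size $\aleph_1$. Neither is isomorphic to $\M$, since $s_0$ has infinitely many $\varepsilon$-members.

\begin{lemma}\label{transfer}
Let $\N$ be $\N_{\omega}$ or $\N_{\omega_1}$, let $\F$ be free, and let $\Phi : \N^{\omega}/\F \rightarrow \M^{\omega}/\F$ be an isomorphism. Let $\kappa$ be infinite and regular, and let $\sigma_{\alpha}$, for $\alpha < \kappa$, be sequences in $\N$ with $R(\sigma_{\alpha}(n), c)$ for all $n$. Suppose that every $y : \omega \rightarrow P^{\N}$ satisfies $[y] \mathrel{\varepsilon} [\sigma_{\alpha}]$ for all large $\alpha$.

Then $\Phi([c]) = [g]$ for some $g \in \omega^{\omega}$, and for any such $g$ the filter $\F$ has a scale of $g$-slaloms of length $\kappa$.
\end{lemma}

\begin{proof}
Only atomic formulas will be used, so it does not matter that $\F$ may fail to be an ultrafilter. Since $P([c])$ holds, $\Phi([c])$ has a representative $g \in \omega^{\omega}$. Write $\Phi([\sigma_{\alpha}]) = [S_{\alpha}]$. Since $R([S_{\alpha}], [g])$ holds, $S_{\alpha}(n)$ is a finite set of size at most $g(n)$ for $\F$-almost all $n$. Redefining the other values to be $\emptyset$ makes $S_{\alpha}$ a $g$-slalom.

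Let $x \in \omega^{\omega}$. Then $\Phi^{-1}([x])$ satisfies $P$, so it equals $[y]$ for some $y : \omega \rightarrow P^{\N}$. For all large $\alpha$ we get $[x] \mathrel{\varepsilon} [S_{\alpha}]$, which says that $x \in_{\F} S_{\alpha}$.
\end{proof}

\begin{theorem}\label{thirdtheorem}
Let $\F$ be a free filter and $\U$ a nonprincipal ultrafilter on $\omega$.
\begin{enumerate}
\item If $(\N_{\omega_1})^{\omega}/\F \simeq \M^{\omega}/\F$, then $\dagger(\F, \omega_1)$ holds.
\item If $(\N_{\omega})^{\omega}/\U \simeq \M^{\omega}/\U$, then $\dagger(\U, \cf(\omega^{\omega}/\U))$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\sigma_{\alpha}$ be constantly $s_{\alpha}$, for $\alpha < \omega_1$. Any $y : \omega \rightarrow P^{\N_{\omega_1}}$ takes all its values in a single $\N_{\delta}$ with $\delta < \omega_1$. Then $y(n) \mathrel{\varepsilon} s_{\alpha}$ for all $n$ and all $\alpha \geq \delta$, so Lemma \ref{transfer} applies.

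For (2), let $\kappa = \cf(\omega^{\omega}/\U)$ and let $([h_{\alpha}])_{\alpha < \kappa}$ be increasing and cofinal in $\omega^{\omega}/\U$. Put $\sigma_{\alpha}(n) = s_{h_{\alpha}(n)}$. Given $y : \omega \rightarrow P^{\N_{\omega}}$, choose $h \in \omega^{\omega}$ such that $y(n)$ lies in $\N_{h(n)}$ for each $n$. Then $y(n) \mathrel{\varepsilon} \sigma_{\alpha}(n)$ whenever $h_{\alpha}(n) \geq h(n)$. For all large $\alpha$ this inequality holds for $\U$-almost all $n$, so Lemma \ref{transfer} applies again.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A principal ultrafilter cannot witness $\KT(\aleph_0)$ for the pair $(\M, \N_{\omega})$, nor $\KT(\aleph_1)$ for the pair $(\M, \N_{\omega_1})$, as these pairs are not isomorphic. So part (1) follows from Theorems \ref{secondtheorem} and \ref{thirdtheorem}(2). Parts (2) and (3) follow from Theorems \ref{firsttheorem}(1) and \ref{thirdtheorem}(1), with Lemma \ref{cofN} for the cofinite filter. The ultrafilters in Theorems \ref{firsttheorem}(1) and \ref{secondtheorem} do not depend on the pair of structures, which gives the last sentence.
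\end{proof}

\begin{proof}[Proof of Corollary \ref{invariants}]
The sufficient conditions, and the assertion about every ultrafilter, follow from the Main Theorem with Lemmas \ref{generic} and \ref{cofN}. The necessary conditions follow from Lemma \ref{length}, together with the theorem of Blass and Mildenberger that $\mathfrak{g} \leq \cf(\omega^{\omega}/\U)$ for every nonprincipal $\U$ on $\omega$ \cite{BM}.

Now let $\mathfrak{c} \leq \aleph_2$. A slalom scale for an ultrafilter has length $\omega_1$ or $\omega_2$. The first case gives $\KT(\aleph_1)$, and the second gives $\covM = \aleph_2$ by Lemma \ref{length}. Conversely $\KT(\aleph_1)$ implies $\KT(\aleph_0)$, and $\covM = \aleph_2$ implies $\covM = \cofN$.
\end{proof}

One might hope to weaken the hypothesis of Theorem \ref{firsttheorem}(2), for an ultrafilter, to elementary equivalence of the two ultraproducts. The same structures show that this would bring back CH. Recall that $X \subseteq \omega \times \omega$ lies in $\V \otimes \V$ when $\{m : \{n : (m, n) \in X\} \in \V\} \in \V$.

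\begin{proposition}\label{needCH}
Let $\V$ be a nonprincipal ultrafilter on $\omega$ and let $\U = \V \otimes \V$. Suppose that any two elementarily equivalent $\U$-ultraproducts of structures of size at most $\aleph_1$, in a countable language, are isomorphic. Then CH holds.
\end{proposition}

\begin{proof}
In Construction \ref{test} take $\N_0$ to be a countable elementary substructure of $\M^{\omega}/\V$ containing $c = [\id]$. Let $g(m, n) = m$. By \L o\'s's theorem, the $\U$-ultraproduct of the structures $(\M, g(m, n))$ and the $\U$-ultrapower of $(\N_{\omega_1}, c)$ are both elementarily equivalent to $(\M^{\omega}/\V, [\id])$. So there is an isomorphism taking $[c]$ to $[g]$. By Lemma \ref{transfer}, with the sequences used for Theorem \ref{thirdtheorem}(1), the ultrafilter $\U$ has a scale $(S_{\alpha})_{\alpha < \omega_1}$ of $g$-slaloms.

Let $Q_{\alpha, m}$ be the set of classes $[z] \in \omega^{\omega}/\V$ such that $z(n) \in S_{\alpha}(m, n)$ for $\V$-almost all $n$. Then $|Q_{\alpha, m}| \leq m$, since $m + 1$ distinct classes would give $m + 1$ distinct elements of $S_{\alpha}(m, n)$ for some $n$. Capturing the function $(m, n) \mapsto z(n)$ shows that every class $[z]$ lies in some $Q_{\alpha, m}$. Therefore $\mathfrak{c} = |\omega^{\omega}/\V| \leq \aleph_1$.
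\end{proof}

\begin{remark}
Two finer questions are not settled here. Construction \ref{long} changes the ultrafilter, so we do not characterize the individual ultrafilters $\U$ with $\cf(\omega^{\omega}/\U) > \aleph_1$ which witness $\KT(\aleph_0)$. We also do not know whether $\cofN = \aleph_1$ follows when every nonprincipal ultrafilter, rather than every free filter, has a slalom scale of length $\omega_1$.
\end{remark}

\end{document}
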